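\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stability, selection and speed jumps for locked fronts\\ in two component reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the onset of locking between a pushed invasion front and a secondary front in its wake. We show that locked fronts form a locally unique curve, without the eigenvalue ordering and ratio conditions of Faye and Holzer. Their speed varies linearly, or as a larger and generally fractional power, of the distance to the bifurcation point; this corrects the quadratic law stated in that work. If the secondary front is stable, super-critical fronts attract an open set of steep initial data and sub-critical fronts are unstable. For an explicit, fully coupled system we prove that the spreading speed of compactly supported initial data is a discontinuous function of the diffusion coefficient.
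\end{abstract}

\section{Introduction}
We consider invasion processes governed by
\begin{equation}\label{eq:main}
u_t=u_{xx}+F(u,v),\qquad v_t=\sigma v_{xx}+G(u,v),\qquad F=uf(u,v),\quad G=vg(u,v),
\end{equation}
where $x\in\R$ and $\sigma>0$. With $\bF=(F,G)$ and $D_\sigma=\mathrm{diag}(1,\sigma)$, a front $\Phi=(U,V)$ of speed $s$ solves
\begin{equation}\label{eq:TW}
D_\sigma\Phi''+s\Phi'+\bF(\Phi)=0,\qquad {}'=\md/\md\xi,\quad \xi=x-st.
\end{equation}
In the situation of interest, $u$ alone invades the empty state $\p_0$ through a pushed front of speed $s^*$ and leaves a state $\p_1$ behind. A second front, driven by $v$, replaces $\p_1$ by a stable state $\p_2$. For small $\sigma$ the second front falls behind. For larger $\sigma$ the two may travel together as a \emph{locked front}.

Faye and Holzer \cite{FH} studied the bifurcation of locked fronts at a critical value $\sigma^*$. Their theorem requires one particular ordering of the spatial eigenvalues at $\p_1$, a condition on their ratio and a common spectral gap at $\p_0$. It states that the speed is quadratic in $\sigma-\sigma^*$. They did not analyze stability. They expected sub-critical fronts to be unstable and their branch to turn around, and they observed numerically that the spreading speed then jumps. We obtain three results.
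\begin{itemize}
\item Locked fronts exist without any of the three eigenvalue conditions and are locally unique. We compute the leading terms of $s$ and $\sigma$ along the branch. In the regime of \cite{FH} the speed is in general \emph{linear} in $\sigma-\sigma^*$ (Theorem~\ref{thm:exist} and Remark~\ref{rmk:FH}).
\item Stability is decided by the direction in which the branch moves in $\sigma$ (Theorem~\ref{thm:stab}).
\item In an explicit example the branch is sub-critical and turns around, and the spreading speed of compactly supported data is discontinuous in $\sigma$ (Proposition~\ref{prop:ex} and Theorem~\ref{thm:jump}).
\end{itemize}

Locking was related to the crossing of a resonance pole by Holzer and Scheel \cite{HS}, in a system where one equation decouples. Staged invasion in competitive systems was analyzed by comparison methods in \cite{GL}. Stable locked fronts behind a pulled front, in a skew-coupled system, appear in \cite{AHS1}, and \cite{GH} proves linear stability for superposed fronts with different speeds. The survey \cite{AHS2} describes the wider field. Spreading speeds that jump when a coupling is switched on are known \cite{Fr,Ho}. A jump caused by a saddle-node of pushed fronts was recently computed in an epidemic model \cite{KS}. We know of no earlier proof of stability for the fronts of \cite{FH}, or of the jump observed there.

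\paragraph{Discussion of methods.} Gluing in the spirit of Lin's method \cite{Lin,San} was applied to pushed fronts in \cite{GS,FH}. We glue in exponentially weighted spaces \cite{Sat} and parametrize the branch by the distance between the interfaces. The main point is to give the two components \emph{different} weights on the plateau between the interfaces. Both off-diagonal terms of the linearization at the leading front then disappear in the limit, and one linear estimate gives existence, uniqueness and stability. The formula for the critical eigenvalue is an analogue of the exchange of stability of Crandall and Rabinowitz \cite{CR}. For the jump we derive a scalar equation for the amount of $v$ at the leading interface.

\section{Set up and statement of main results}
The functions $f$ and $g$ are $C^\infty$, and $\ip{h}{k}=\int_\R hk$.

\begin{Hypothesis}{(A1)} The states $\p_0=(0,0)$, $\p_1=(u^+,0)$ and $\p_2=(u^*,v^*)$ are zeros of $\bF$, with $u^+,v^*>0$ and $u^*\ge0$. We have $f(\p_0)>0$ and $F_u(\p_1)<0$, and the eigenvalues of $D\bF(\p_2)$ have negative real part.
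\end{Hypothesis}
\begin{Hypothesis}{(A2)} For some $s^*>2\sqrt{f(\p_0)}$, the equation $U''+s^*U'+F(U,0)=0$ has a solution $U_p$ with $U_p'<0$, $U_p(-\infty)=u^+$ and $U_p=O(e^{-\alpha_u\xi})$ as $\xi\to\infty$, where $\alpha_u=s^*/2$.
\end{Hypothesis}
Set $\cL_u=\partial_\xi^2+s^*\partial_\xi+F_u(U_p,0)$ and $\cL_v=\sigma^*\partial_\xi^2+s^*\partial_\xi+g(U_p,0)$, with $\sigma^*>0$ as follows.
\begin{Hypothesis}{(A3)} We have $g(u,0)>0$ on $[0,u^+]$ and $(s^*)^2>4\sigma^*\max\{g(\p_0),g(\p_1)\}$. There is $\phi>0$ with $\cL_v\phi=0$ and $\tilde\phi:=e^{\alpha_v\xi}\phi\in L^2$, where $\alpha_v=s^*/(2\sigma^*)$.
\end{Hypothesis}
Let $-b<-a<0$ be the roots of $\sigma^*\nu^2+s^*\nu+g(\p_1)$, and let $-c<0<d$ be the roots of $\nu^2+s^*\nu+F_u(\p_1)$. Put
\[ m=\min\{a,c\},\qquad \gamma=\min\{m,b-a\}. \]
We normalize $\phi$ so that $e^{a\xi}\phi=1+O(e^{d\xi})$ as $\xi\to-\infty$.
\begin{Hypothesis}{(A4)} At $(s^*,\sigma^*)$, equation \eqref{eq:TW} has a solution $\bar\Phi=(\bar U,\bar V)$ with positive components, connecting $\p_2$ to $\p_1$, with $e^{ay}\bar V(y)\to1$ as $y\to\infty$. The bounded solutions of the linearization of \eqref{eq:TW} at $\bar\Phi$ are the multiples of $\bar\Phi'$.
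\end{Hypothesis}
We call $(\beta,\delta)$ \emph{admissible} if $0<\delta<\gamma$ and $\delta<\beta<m$. The last hypothesis is used only for stability.
\begin{Hypothesis}{(A5)} For some admissible $(\beta,\delta)$, the operator $D_{\sigma^*}\partial_y^2+s^*\partial_y+D\bF(\bar\Phi)$ has its spectrum in $\{\mathrm{Re}\,\lambda<0\}$ on the space of $w$ for which $(1+e^{\beta y})w_1$ and $(1+e^{(a+\delta)y})w_2$ are bounded and uniformly continuous.
\end{Hypothesis}

\paragraph{Remarks on the assumptions.} Hypotheses (A1)--(A4) restate (H1)--(H3) and (H5) of \cite{FH}, with positivity of $\bar\Phi$ made explicit. Their (H4), which includes $2a<c<b$, is dropped.

The state $\p_2$ is hyperbolic for \eqref{eq:TW}. Indeed, for real $k$ the determinant of $D\bF(\p_2)-k^2D_\sigma+isk$ has imaginary part $sk\,\mathrm{tr}(D\bF(\p_2)-k^2D_\sigma)$, and it is positive at $k=0$. A homotopy to $\sigma=1$ shows that there are two unstable directions. So the last part of (A4) is transversality.

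A \emph{locked front} is a solution of \eqref{eq:TW} with $\Phi(-\infty)=\p_2$ that is steep: $U=O(e^{-\alpha_u\xi})$ and $V=O(e^{-\alpha_v\xi})$ as $\xi\to\infty$. For $(s,\sigma)$ near $(s^*,\sigma^*)$, each component then decays at the stronger of its two possible rates.

Let $\psi_u$ and $\psi_v$ be the multiples of $e^{s^*\xi}U_p'$ and $e^{2\alpha_v\xi}\phi$ with $\ip{\psi_u}{U_p'}=\ip{\psi_v}{\phi}=1$. They solve the adjoint equations. As $\xi\to-\infty$ we have $\psi_u\sim-k_ue^{c\xi}$ and $\psi_v\sim k_ve^{b\xi}$, with $k_u,k_v>0$ and relative errors $O(e^{d\xi})$. Moreover
\begin{equation}\label{eq:N}
\ip{\psi_v}{\phi'}=-\alpha_v,\qquad N:=\ip{\psi_v}{\phi''}=\alpha_v^2-\|\tilde\phi'\|_{L^2}^2/\|\tilde\phi\|_{L^2}^2>0.
\end{equation}
To see the sign, note that $g(U_p,0)>0$ makes $e^{2\alpha_v\xi}\phi'$ and $\phi'+2\alpha_v\phi$ decreasing. They vanish at $-\infty$ and $+\infty$ respectively, so $|\tilde\phi'|<\alpha_v\tilde\phi$.

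\paragraph{Main results.} For large $L$, write $y=\xi+L$ and define the approximate front
\[ \Phi_L^0(\xi)=(U^0,V^0)=\bigl(U_p(\xi)\bar U(y)/u^+,\ e^{a\xi}\phi(\xi)\bar V(y)\bigr). \]
It is uniformly close to the concatenation of $\bar\Phi$, placed at $-L$, with $(U_p,0)$. For $a\ne c$ let
\begin{equation}\label{eq:s1}
s_1=\begin{cases}-\ip{\psi_u}{F_v(U_p,0)\phi},& a<c,\\[2pt]
k_u\int_\R e^{cy}\bigl(F(\bar\Phi)-F_u(\p_1)(\bar U-u^+)\bigr)\md y,& c<a.\end{cases}
\end{equation}
Put $\iota=1$ if $a<c$ and $\iota=0$ if $c<a$. Let $q_1$ be the unique solution of
\[ \cL_uq_1+s_1U_p'+\iota F_v(U_p,0)\phi=0,\qquad q_1(0)=0,\qquad q_1=O(e^{-\alpha_u\xi})\ \text{ as }\xi\to\infty, \]
and define $\sigma_1$ by
\begin{equation}\label{eq:sig1}
N\sigma_1=\begin{cases}\alpha_vs_1-\ip{\psi_v}{(g_u(U_p,0)q_1+\iota g_v(U_p,0)\phi)\phi},& m<b-a,\\[2pt]
-k_v\int_\R e^{by}\bigl(g(\bar\Phi)-g(\p_1)\bigr)\bar V\,\md y,& b-a<m.\end{cases}
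\end{equation}

\begin{theorem}\label{thm:exist} Assume (A1)--(A4).
\begin{enumerate}
\item[(i)] There is a smooth curve $(\Phi_L,s_L,\sigma_L)$, $L\ge L_0$, of positive locked fronts with
\[ \|\Phi_L-\Phi_L^0\|_\infty+|s_L-s^*|+|\sigma_L-\sigma^*|\to0\qquad\text{as }L\to\infty. \]
\item[(ii)] There is $\eta_0>0$ such that every locked front with $\|\Phi-\Phi_L^0\|_\infty+|s-s^*|+|\sigma-\sigma^*|\le\eta_0$ for some $L\ge1/\eta_0$ lies on this curve, up to translation.
\item[(iii)] If $a\neq c$ and $m\ne b-a$, then for some $\eta>0$
\[ s_L=s^*+s_1e^{-mL}+O(e^{-(m+\eta)L}),\qquad \sigma_L=\sigma^*+\sigma_1e^{-\gamma L}+O(e^{-(\gamma+\eta)L}), \]
and these expansions may be differentiated in $L$.
\end{enumerate}
\end{theorem}
In case (iii), the bifurcation is super-critical if $\sigma_1>0$ and sub-critical if $\sigma_1<0$. In either case
\[ s-s^*=(s_1+o(1))\Bigl(\frac{\sigma-\sigma^*}{\sigma_1}\Bigr)^{\max\{1,\;m/(b-a)\}}. \]

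\begin{rmk}\label{rmk:FH} Under the hypotheses of \cite{FH} we have $m=\gamma=a$. By (ii) and (iii), fronts near the heteroclinic chain can satisfy $s-s^*=O((\sigma-\sigma^*)^2)$, as stated in \cite[Theorem~1]{FH}, only if $\int e^{s^*\xi}U_p'F_v(U_p,0)\phi\,\md\xi=0$. This fails whenever $F_v(U_p,0)$ has a strict sign, as it does in the example simulated there. The discrepancy arises in Section~3 of \cite{FH} (arXiv version), where the function $a_1$ is said to grow like $\phi$ as $\xi\to-\infty$. Its formula contains a mode growing like $e^{-c\xi}$, whose coefficient is a nonzero multiple of this integral. The term $s_1$ also enters the criticality coefficient \eqref{eq:sig1}.
\end{rmk}

Let $\mathcal X$ be the space of $w$ for which $(1+e^{\alpha_u\xi})w_1$ and $(1+e^{\alpha_v\xi})w_2$ are bounded and uniformly continuous, with the corresponding supremum norm.

\begin{theorem}\label{thm:stab} Assume (A1)--(A5). There is $\kappa>0$ such that, for large $L$, the spectrum in $\{\mathrm{Re}\,\lambda\ge-\kappa\}$ of the linearization at $\Phi_L$ on $\mathcal X$ consists of two eigenvalues, counted with multiplicity. They are $0$ and the real number
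\begin{equation}\label{eq:lam}
\lambda_L=\Bigl(\frac Na+o(1)\Bigr)\frac{\md\sigma_L}{\md L}.
\end{equation}
If $\md\sigma_L/\md L<0$, then every solution of \eqref{eq:main} with $\sigma=\sigma_L$ starting in some $\mathcal X$-neighborhood of $\Phi_L$ converges exponentially, in the frame of speed $s_L$, to a translate of $\Phi_L$. This neighborhood contains data that vanish on a right half-line. If $\md\sigma_L/\md L>0$, then $\Phi_L$ is orbitally unstable in $\mathcal X$.
\end{theorem}
So in case (iii), for large $L$, fronts with $\sigma_1>0$ are selected in the sense of \cite{AS}, and fronts with $\sigma_1<0$ are unstable.

\paragraph{An example with a discontinuous spreading speed.} For $0\le\eps\le1/12$, consider
\begin{equation}\label{eq:ex}
f=(1-u)\bigl(2u+\tfrac13-\eps v\bigr),\qquad g=g_0(u)-v^2,\qquad g_0(u)=\tfrac7{12}+4u(1-u).
\end{equation}
It is modeled on the example of \cite{FH}. Since $g_u$ changes sign, it is neither cooperative nor competitive. Let $M=3/11$, and let $S,K>0$ be the constants defined in \eqref{eq:SK}.

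\begin{proposition}\label{prop:ex} System \eqref{eq:ex} satisfies (A1)--(A5), and (H4) of \cite{FH}, with $s^*=4/3$, $\sigma^*=1/3$ and $N=103/28$. We have $s_1=-\eps S$ and $\sigma_1=-\eps K/N$. For small $\eps>0$ the branch turns around: there is $\sigma_f<\sigma^*$ such that a stable and an unstable locked front coexist for almost every $\sigma\in(\sigma_f,\sigma^*)$.
\end{proposition}

For a solution of \eqref{eq:main}, let $x_u(t)=\sup\{x:u(t,x)\ge1/2\}$. The lower and upper spreading speeds $\underline s$ and $\overline s$ are the lower and upper limits of $x_u(t)/t$ as $t\to\infty$. Put
\[ r_f=\frac K{2M},\qquad \mu_f=-\frac{K^2}{4MN},\qquad r_+(\mu)=r_f+\sqrt{\tfrac NM\max\{\mu-\mu_f,0\}}. \]

\begin{theorem}\label{thm:jump} Let $u_0,v_0$ be continuous and compactly supported, neither identically zero, with $0\le u_0\le1$ and $0\le v_0\le2$. Let $J$ be a compact interval with $\mu_f$ in its interior, and let $\eta>0$. There is $\eps_0>0$ such that for $0<\eps<\eps_0$ and $\sigma=\sigma^*+\eps^2\mu$, $\mu\in J$, the solution of \eqref{eq:main}, \eqref{eq:ex} with data $(u_0,v_0)$ satisfies one of the following.
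\begin{itemize}
\item (escape) $\mu\le\mu_f+\eta$, $\underline s=\overline s=s^*$, and $v(t,x_u(t)+\cdot)\to0$ locally uniformly.
\item (locking) $\mu\ge\mu_f-\eta$, $\liminf_{t\to\infty}v(t,x_u(t))>0$, and $\underline s,\overline s$ lie within $\eta\eps^2$ of $s^*-\eps^2Sr_+(\mu)$.
\end{itemize}
For small $\eta$, the speeds $\underline s$ and $\overline s$ are therefore discontinuous in $\sigma$ at a point with $|\mu-\mu_f|\le\eta$. Their oscillation there is at least $(Sr_f-\eta)\eps^2$.
\end{theorem}

The jump occurs strictly below $\sigma^*$, where the pushed front is still linearly stable, and the slower front is the one observed. Both features agree with the simulations in \cite{FH}. The theorem concerns \eqref{eq:ex} with weak coupling, not the parameters of those simulations. The constant $\eps_0$ may depend on the data, and we do not claim that $\underline s=\overline s$ in the locking case.

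\paragraph{Outline of the paper.} Section~\ref{sec:glue} constructs the branch, and Section~\ref{sec:bif} proves uniqueness and the expansions. Sections~\ref{sec:stab} and~\ref{sec:jump} prove Theorems~\ref{thm:stab} and~\ref{thm:jump}. The Appendix contains the computations for the example.

\section{Gluing the two fronts}\label{sec:glue}
In Sections~\ref{sec:glue}--\ref{sec:stab}, $C$ and $\eta$ are positive constants independent of $L$, which may change from line to line, and $o(1)$ refers to $L\to\infty$. We fix an admissible $(\beta,\delta)$ and set $\rho=e^{-aL}$.

\subsection{Weights and the residual}
Let $\zeta$ be smooth and nondecreasing, with $\zeta(y)=0$ for $y\le-1$ and $\zeta(y)=y$ for $y\ge1$. Define
\[ \omega_u=e^{\beta\zeta(y)+(\alpha_u-\beta)\zeta(\xi)},\qquad \omega_v=e^{(a+\delta)\zeta(y)+(\alpha_v-a-\delta)\zeta(\xi)},\qquad \Omega_L=\mathrm{diag}(\omega_u,\omega_v). \]
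Put $\|w\|_L=\|\Omega_Lw\|_\infty$ and $\|w\|_{L,2}=\sum_{j\le2}\|w^{(j)}\|_L$. For fixed $L$, $\|\cdot\|_L$ is an equivalent norm on $\mathcal X$.

Choose $m'\in(\beta,m)$ and $\gamma'\in(\delta,\gamma)$. The slowest decay rate at $\p_1$ is $m$, and $\bar V$ solves a scalar linear equation with potential $g(\bar\Phi)$. Hence, with all derivatives,
\begin{equation}\label{eq:tails}
\bar U-u^+=O(e^{-m'y}),\qquad e^{ay}\bar V-1=O(e^{-\gamma'y})\qquad\text{as }y\to\infty.
\end{equation}
Let $\bar y=\min\{\max\{y,0\},L\}$, and let $\partial$ be a derivative of any order, possibly zero, in $(\xi,L)$. Then
\begin{equation}\label{eq:key}
\omega_u|\partial U^0|\le Ce^{\beta\bar y},\qquad \omega_v|\partial V^0|\le Ce^{\delta\bar y},\qquad e^{\beta\bar y}\le C\omega_u,\qquad e^{(a+\delta)\bar y}\le C\omega_v .
\end{equation}
Since $\delta<\beta<a+\delta$, it follows that
\begin{equation}\label{eq:off}
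|\partial U^0|\,\omega_u/\omega_v+|\partial V^0|\,\omega_v/\omega_u\le Ce^{-\eta\bar y}.
\end{equation}

Write $F(\Phi_L^0+w)-F(\Phi_L^0)=U^0\bigl(f(\Phi_L^0+w)-f(\Phi_L^0)\bigr)+w_1f(\Phi_L^0+w)$, and similarly for $G$. By \eqref{eq:off}, all derivatives of $\bF(\Phi_L^0+w)-\bF(\Phi_L^0)$ in $(w,L)$ are bounded in $\|\cdot\|_L$ for $\|w\|_L\le1$, uniformly in $L$. In the same way, for $\|\Phi-\Phi_L^0\|_L\le1$ and $\|w\|_\infty\le1$,
\begin{equation}\label{eq:quad}
\|\bF(\Phi+w)-\bF(\Phi)-D\bF(\Phi)w\|_L\le C\|w\|_\infty\|w\|_L.
\end{equation}

\begin{lemma}\label{lem:res} The residual $\mathrm{Res}=D_{\sigma^*}(\Phi_L^0)''+s^*(\Phi_L^0)'+\bF(\Phi_L^0)$ and each of its $L$-derivatives are $O(e^{-\eta L})$ in $\|\cdot\|_L$.
\end{lemma}
\begin{proof}
For $\xi\le0$, the components of $\Phi_L^0$ are those of the solution $\bar\Phi(y)$ multiplied by $1+O(e^{d\xi})$. So $|\mathrm{Res}_1|\le Ce^{d\xi}$ and $|\mathrm{Res}_2|\le Ce^{d\xi}e^{-a\bar y}$. For $y\ge0$, they are $U_p$ and $\rho\phi$ multiplied by $\bar U/u^+$ and $e^{ay}\bar V$. So \eqref{eq:tails} gives $|\mathrm{Res}_1|\le Ce^{-m'\bar y}U_p$ and $|\mathrm{Res}_2|\le Ce^{-\gamma'\bar y}\rho\phi$. The $L$-derivatives obey the same bounds. Use the first pair for $y\le\eta_1L$ and the second for $y\ge\eta_1L$, where $0<\eta_1<d/(\beta+d)$.
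\end{proof}

\subsection{Inverting the linearization}
Let $C_{ub}$ be the space of bounded, uniformly continuous, two component functions, and $C_{ub}^2$ the subspace with two derivatives in $C_{ub}$. Consider any family with $\|\Phi-\Phi_L^0\|_{L,2}=o(1)$ and $(s,\sigma)\to(s^*,\sigma^*)$, and set
\[ A_L=\Omega_L\bigl(D_\sigma\partial_\xi^2+s\partial_\xi+D\bF(\Phi)\bigr)\Omega_L^{-1}:C^2_{ub}\to C_{ub}. \]
This operator has two limits.

The first, $A_-$, is the linearization at $\bar\Phi$ conjugated by $\mathrm{diag}(e^{\beta\zeta(y)},e^{(a+\delta)\zeta(y)})$. Its off-diagonal terms vanish as $y\to\infty$. Since $-d<\beta<c$ and $a<a+\delta<b$, it is hyperbolic with two unstable directions at both ends. It is therefore Fredholm of index zero \cite{Pa}. By (A4), an element of its kernel comes from a multiple of $\bar\Phi'$. But $e^{(a+\delta)y}\bar V'$ is unbounded, so $A_-$ is invertible.

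The second, $A_+$, is $\mathrm{diag}(\cL_u,\cL_v)$ conjugated by the weights $\omega_u^+=e^{\beta\xi+(\alpha_u-\beta)\zeta(\xi)}$ and $\omega_v^+=e^{(a+\delta)\xi+(\alpha_v-a-\delta)\zeta(\xi)}$. These weights place the essential spectrum in the open left half-plane. As $U_p'$ and $\phi$ have no zeros, Sturm--Liouville theory \cite{Sat} shows that $0$ is a simple eigenvalue of each block and that the remaining spectrum has negative real part. The spectral projection at $0$ is
\[ \Pi w=\ip{\psi_u/\omega_u^+}{w_1}z_1^++\ip{\psi_v/\omega_v^+}{w_2}z_2^+,\qquad z_1^+=(\omega_u^+U_p',0),\quad z_2^+=(0,\omega_v^+\phi). \]
All four functions appearing here decay exponentially at both ends.

By \eqref{eq:tails}--\eqref{eq:off}, the coefficients of $A_L-A_+$ tend to zero uniformly on $\xi\ge-3L/4$. Those of $A_L-A_-$ tend to zero uniformly on $\xi\le-L/4$. With $z_3^+=(0,\omega_v^+\phi'')$, the same estimates give, in $C_{ub}$,
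\begin{equation}\label{eq:z}
z_1:=e^{-\beta L}\Omega_L\Phi'=z_1^++o(1),\qquad z_3:=e^{-\delta L}\Omega_L(0,V'')=z_3^++o(1).
\end{equation}
Note that $\Pi z_3^+=Nz_2^+$.

\begin{lemma}\label{lem:glue} Let $\Lambda$ be a compact set contained in the resolvent sets of $A_+-\Pi$ and $A_-$. For large $L$ and $\lambda\in\Lambda$, the inverse $\cR_L(\lambda)=(A_L-\Pi-\lambda)^{-1}:C_{ub}\to C^2_{ub}$ exists and is uniformly bounded. Both $\cR_L(\lambda)\Pi$ and $\Pi\cR_L(\lambda)$ equal $-(1+\lambda)^{-1}\Pi+o(1)$, uniformly on $\Lambda$.
\end{lemma}
\begin{proof}
Choose smooth $\chi_\pm$ with $\chi_+^2+\chi_-^2=1$, such that $\chi_+=0$ for $\xi\le-2L/3$, $\chi_+=1$ for $\xi\ge-L/3$, and $\chi_\pm',\chi_\pm''=O(1/L)$. The commutators of $\chi_\pm$ with $A_\pm$ are $o(1)$ as maps $C^2_{ub}\to C_{ub}$. So are the products, in either order, of $\Pi$ with $\chi_-$ or $1-\chi_+$. Hence
\[ \chi_+(A_+-\Pi-\lambda)^{-1}\chi_++\chi_-(A_--\lambda)^{-1}\chi_- \]
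is a left and right inverse of $A_L-\Pi-\lambda$ up to $o(1)$. A Neumann series shows that $\cR_L(\lambda)$ exists and differs from it by $o(1)$. Finally, $A_+-\Pi-\lambda$ commutes with $\Pi$ and equals $-(1+\lambda)$ on its range.
\end{proof}

\begin{lemma}\label{lem:border} For large $L$, the map $B_L(w,\tau_1,\tau_2)=(A_Lw+\tau_1z_1+\tau_2z_3,\ w(0))$ from $C_{ub}^2\times\R^2$ to $C_{ub}\times\R^2$ has a uniformly bounded inverse.
\end{lemma}
\begin{proof}
Put $e=\tau_1z_1+\tau_2z_3$. The equation $A_Lw+e=h$ is equivalent to $w=\cR_L(0)(h-e-k)$ together with $k=\Pi w$. By Lemma~\ref{lem:glue}, up to $o(1)$ times the size of $(h,\tau_1,\tau_2,k)$, the condition $k=\Pi w$ and the value at zero read
\[ \tau_1z_1^++\tau_2Nz_2^+=\Pi h,\qquad w(0)=k(0)+[\cR_L(0)(h-e)](0). \]
This is a triangular system for $(\tau_1,\tau_2)$ and $k\in\mathrm{Rg}\,\Pi$. It is invertible because $N$, $U_p'(0)$ and $\phi(0)$ are nonzero.
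\end{proof}

\subsection{Construction of the branch}
Substitute $\Phi=\Phi_L^0+w$, $s=s^*+e^{-\beta L}\tau_1$ and $\sigma=\sigma^*+e^{-\delta L}\tau_2$ into \eqref{eq:TW}, and impose
\begin{equation}\label{eq:norm}
\Phi(0)=(U_p(0),\rho\phi(0)).
\end{equation}
After multiplication by $\Omega_L$, this is a smooth equation for $(\Omega_Lw,\tau_1,\tau_2)$. Its value at the origin is $O(e^{-\eta L})$, by Lemma~\ref{lem:res} and \eqref{eq:tails}. Its derivative there is $B_L$, and its higher derivatives are uniformly bounded on the unit ball. The contraction principle gives a solution of size $O(e^{-\eta L})$, unique in a ball of fixed radius. This defines $(\Phi_L,s_L,\sigma_L)$.

Now freeze the weights and the scaling factors at one value of $L$, and let $L$ vary nearby. By Lemma~\ref{lem:res}, \eqref{eq:key} and \eqref{eq:off}, all derivatives of the equation, including those in $L$, are uniformly bounded. The implicit function theorem shows that the curve is smooth and that, for every $j\ge0$,
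\begin{equation}\label{eq:der}
\|\partial_L^j(\Phi_L-\Phi_L^0)\|_{L,2}+e^{\beta L}|\partial_L^j(s_L-s^*)|+e^{\delta L}|\partial_L^j(\sigma_L-\sigma^*)|\le C_j.
\end{equation}

Fix a large $R$. For $y\le-R$ the orbit stays near the hyperbolic point $\p_2$, so $\Phi_L(-\infty)=\p_2$. The weights make $\Phi_L$ steep. On $[-L-R,R]$, both components of $w$ are $o(1)$ relative to those of $\Phi_L^0$, so $\Phi_L$ is positive there.

On $\xi\ge R$, the functions $e^{s\xi/2}U$ and $e^{s\xi/(2\sigma)}V$ tend to zero and solve equations $h''=ph$ with $p>0$. They therefore remain positive. On $y\le-R$, positivity is clear except for $U$ when $u^*=0$. In that case $f(\p_2)<0$ by (A1), and the maximum principle applies. This proves Theorem~\ref{thm:exist}(i).

\section{Solving the bifurcation equations: Proof of Theorem~\ref{thm:exist}}\label{sec:bif}
Take any locked front with $(s,\sigma)$ near $(s^*,\sigma^*)$ and $U(0)=U_p(0)$, and put $q=U-U_p$. The first equation of \eqref{eq:TW} is
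\begin{equation}\label{eq:q}
\cL_uq+(s-s^*)U_p'=-\cN-(s-s^*)q',
\end{equation}
where
\[ \cN=F(U,V)-F(U_p,0)-F_u(U_p,0)q=F_v(U_p,0)V+O(q^2+|qV|+U_pV^2). \]
Testing the second equation against $\psi_v$ gives
\begin{equation}\label{eq:mel}
(\sigma-\sigma^*)\ip{\psi_v}{V''}+(s-s^*)\ip{\psi_v}{V'}+\ip{\psi_v}{(g(U,V)-g(U_p,0))V}=0.
\end{equation}

Let $|h|_\theta=\sup_{\xi\le0}e^{\theta\xi}|h|+\sup_{\xi\ge0}e^{\alpha_u\xi}|h|$, and let $|h|_{\theta,2}$ include two derivatives. In these norms $\cL_u$ has kernel spanned by $U_p'$. Its index is $0$ for $0<\theta<c$, with cokernel $\psi_u$, and $1$ for $\theta>c$. Hence, if $q(0)=0$ and $\varsigma\in\R$,
\begin{equation}\label{eq:scalar}
|q|_{\theta,2}+|\varsigma|\le C|\cL_uq+\varsigma U_p'|_\theta\quad(0<\theta<c),\qquad |q|_{\theta,2}\le C|\cL_uq|_\theta\quad(\theta>c).
\end{equation}

\subsection{Uniqueness}
Take a sequence of locked fronts with $L\to\infty$ and $\|\Phi-\Phi_L^0\|_\infty+|s-s^*|+|\sigma-\sigma^*|\to0$. It suffices to show that they eventually lie on the curve. By interpolation, $\Phi'-(\Phi_L^0)'\to0$ uniformly. After a translation by $o(1)$, we have $U(0)=U_p(0)$. The function $h=V'/V-\phi'/\phi$ solves
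\begin{equation}\label{eq:ric}
\sigma h'+\Bigl(2\sigma\frac{\phi'}\phi+s+\sigma h\Bigr)h=-(\sigma-\sigma^*)\frac{\phi''}\phi-(s-s^*)\frac{\phi'}\phi-g(\Phi)+g(U_p,0).
\end{equation}
The coefficient $2\sigma^*\phi'/\phi+s^*$ tends to $\sigma^*(b-a)>0$ at $-\infty$ and to a negative limit at $+\infty$.

Fix $\theta\in(0,\gamma)$, then a small $\eps_1\in(0,\gamma-\theta)$, then a large $R$. Both $h$ at $y=R$ and the right side of \eqref{eq:ric} on $y\ge R$ are small. Forward integration gives $|h|\le\eps_1$ on $[-L+R,-R]$. Steepness gives $h(+\infty)=o(1)$, and backward integration gives $h=o(1)$ on $[-R,\infty)$. Thus $V>0$ for $y\ge R$, and $V/V(0)\to\phi/\phi(0)$ locally uniformly. Also
\[ |V|\le C\min\{e^{-\theta y},\,V(0)e^{-(a+\eps_1)\xi}\}\quad(\xi\le0),\qquad V\le CV(0)e^{-\alpha_v\xi}\quad(\xi\ge0). \]

Since $q$ is small on $y\ge R$, we get $|\cN|_\theta\le\eps_1|q|_\theta+Ce^{-\theta L}$. Then \eqref{eq:q} and \eqref{eq:scalar} give $|q|_{\theta,2}+|s-s^*|\le Ce^{-\theta L}$. Divide \eqref{eq:mel} by $V(0)$ and move the derivatives onto $\psi_v$. Since $\ip{\psi_v''}{V}/V(0)\to N/\phi(0)$ and $a+\eps_1+\theta<b$, we obtain $|\sigma-\sigma^*|\le Ce^{-\theta L}$.

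The right side of \eqref{eq:ric} is now $O(e^{-\theta y})$ on $R\le y\le L$, and by forward integration so is $h$. At $y=R'$, for any fixed $R'\geq R$, we have $V/\phi=e^{-aL}(e^{aR'}\bar V(R')+o(1))$. Integrating $h$ from there to $\xi=0$ and letting $R'\to\infty$ gives $V(0)=e^{-aL}\phi(0)(1+o(1))$. After changing $L$ by $o(1)$, we may therefore assume \eqref{eq:norm}.

Now $w=\Phi-\Phi_L$ satisfies $w(0)=0$, $\|w\|_\infty=o(1)$ and $\|w\|_{L,2}<\infty$. Subtract the two profile equations. By \eqref{eq:quad}, with $B_L$ taken at $\Phi_L$,
\[ \bigl\|B_L\bigl(\Omega_Lw,\,e^{\beta L}(s-s_L),\,e^{\delta L}(\sigma-\sigma_L)\bigr)\bigr\|\le C\bigl(\|w\|_\infty+|s-s_L|+|\sigma-\sigma_L|\bigr)\|w\|_{L,2}. \]
Lemma~\ref{lem:border} forces $(\Phi,s,\sigma)=(\Phi_L,s_L,\sigma_L)$ for large $L$. This proves (ii). It also shows that, for large $L$, the curve normalized by \eqref{eq:norm} does not depend on $(\beta,\delta)$.

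\subsection{Expansions}
We may now choose $\beta>m/2$, and also $\beta>b-a$ if $b-a<m$. By \eqref{eq:tails} and \eqref{eq:der}, the front $\Phi_L$ satisfies, with two derivatives,
\begin{equation}\label{eq:bounds}
\begin{aligned}
&|q|\le Ce^{-\beta\bar y},\qquad |V|\le Ce^{-a\bar y},\qquad |V-\rho\phi|\le Ce^{-ay-\delta\bar y}&&(\xi\le0),\\
&|q|\le Ce^{-\beta L-\alpha_u\xi},\qquad |V-\rho\phi|\le Ce^{-(a+\delta)L-\alpha_v\xi}&&(\xi\ge0).
\end{aligned}
\end{equation}
Take $\theta>m$ so close to $m$ that $\theta<\min\{2\beta,\,m+\delta,\,\max\{a,c\}\}$. Then \eqref{eq:bounds} and $|s_L-s^*|\le Ce^{-\beta L}$ give
\begin{equation}\label{eq:rem}
|\cN-\iota\rho F_v(U_p,0)\phi|_\theta+|(s_L-s^*)q'|_\theta\le Ce^{-\theta L}.
\end{equation}
We claim that $q_1=O(e^{-m\xi})$ as $\xi\to-\infty$ and that, after decreasing $\theta>m$ if necessary,
\begin{equation}\label{eq:qexp}
|q-e^{-mL}q_1|_\theta+|s_L-s^*-s_1e^{-mL}|\le Ce^{-\theta L}.
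\end{equation}

\emph{The case $a<c$.} The choice of $s_1$ is the solvability condition for $q_1$ in the norm $|\cdot|_a$, so $|q_1|_a<\infty$. Subtract $\rho$ times the equation for $q_1$ from \eqref{eq:q}. Then \eqref{eq:rem} and the first estimate in \eqref{eq:scalar} give \eqref{eq:qexp}.

\emph{The case $c<a$.} Here $q_1$ has decaying forcing, so $q_1=O(e^{-c\xi})$. Testing \eqref{eq:q} against $\psi_u$ gives $s_L-s^*=-\ip{\psi_u}{\cN}+O(e^{-2\beta L})$. By \eqref{eq:rem}, the region $y\ge\eta_1L$ contributes $O(e^{-(\theta-c)\eta_1L})$ to $e^{cL}\ip{\psi_u}{\cN}$. On $y\le\eta_1L$, for $\eta_1\le1/2$,
\[ -e^{cL}\psi_u\cN=k_ue^{cy}\bigl(F(\bar\Phi)-F_u(\p_1)(\bar U-u^+)+O(e^{-\eta L})\bigr), \]
with $\eta$ independent of $\eta_1$. Taking $\eta_1$ small gives the expansion of $s_L$. The second estimate in \eqref{eq:scalar} then gives \eqref{eq:qexp}.

It remains to evaluate \eqref{eq:mel}. Since $a+\delta<b$, the bounds \eqref{eq:bounds} give
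\[ \ip{\psi_v}{V''}=\rho(N+O(e^{-\delta L})),\qquad \ip{\psi_v}{V'}=\rho(-\alpha_v+O(e^{-\delta L})). \]

\emph{The case $m<b-a$.} Decrease $\theta$ so that $m<\theta<b-a$. By \eqref{eq:bounds} and \eqref{eq:qexp},
\[ (g(U,V)-g(U_p,0))V=\rho e^{-mL}\bigl(g_u(U_p,0)q_1+\iota g_v(U_p,0)\phi\bigr)\phi+\mathcal E. \]
Here $|\mathcal E|\le Ce^{-(a+\theta)y}$ for $\xi\le0$ and $|\mathcal E|\le Ce^{-(a+\theta)L-\alpha_v\xi}$ for $\xi\ge0$. Since $a+\theta<b$, we have $\ip{\psi_v}{\mathcal E}=O(\rho e^{-\theta L})$. This gives the first line of \eqref{eq:sig1}.

\emph{The case $b-a<m$.} Multiply \eqref{eq:mel} by $e^{bL}$. The middle term is $O(e^{-(a+\beta-b)L})$. The region $y\ge\eta_1L$ contributes $O(e^{-(a+\beta-b)\eta_1L})$ to the last term. On $y\le\eta_1L$ its integrand is $k_ve^{by}\bigl((g(\bar\Phi)-g(\p_1))\bar V+O(e^{-\eta L})\bigr)$. Taking $\eta_1$ small gives the second line of \eqref{eq:sig1}.

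By \eqref{eq:der}, the remainders in both expansions have bounded derivatives of every order. On unit intervals we have $\|r'\|_\infty\le C_j(\|r\|_\infty^{1-1/j}\|r^{(j)}\|_\infty^{1/j}+\|r\|_\infty)$. With $j$ large, this shows that the expansions can be differentiated, with a smaller $\eta$. The proof of Theorem~\ref{thm:exist} is complete. \qed

\section{Locating the critical eigenvalue: Proof of Theorem~\ref{thm:stab}}\label{sec:stab}
Take $(\beta,\delta)$ from (A5), and take $A_L$ at $\Phi_L$. Choose $\kappa\in(0,1)$ so that $A_-$ and $A_+-\Pi$ have no spectrum in $\{\mathrm{Re}\,\lambda\ge-\kappa\}$. The operators $A_L$ are uniformly sectorial, so only a fixed compact part $\Lambda$ of this half-plane can contain spectrum.

On $\mathrm{Rg}\,\Pi$, Lemma~\ref{lem:glue} gives $I+\Pi\cR_L\Pi=\lambda/(1+\lambda)+o(1)$. Hence, on $\Lambda$ minus any fixed neighborhood of $0$,
\[ (A_L-\lambda)^{-1}=\cR_L-\cR_L\Pi(I+\Pi\cR_L\Pi)^{-1}\Pi\cR_L=\cR_L-\frac{\Pi}{\lambda(1+\lambda)}+o(1). \]
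Since $\cR_L$ is analytic near $0$, the Riesz projection of $A_L$ for a small circle around $0$ is $\Pi_L=\Pi+o(1)$. It has rank two.

Translation invariance gives $A_Lz_1=0$. Put $z_2=e^{-\delta L}\Omega_L\partial_L\Phi_L$. By \eqref{eq:tails}, the first component of $\Omega_L\partial_L\Phi_L^0$ is bounded, and the second is $e^{\delta L}(-a\omega_v^+\phi+o(1))$. With \eqref{eq:der}, this gives $z_2=-az_2^++o(1)$. Differentiating \eqref{eq:TW} along the curve gives
\[ A_Lz_2+\frac{\md\sigma_L}{\md L}z_3\in\mathrm{span}\{z_1\}. \]
The vectors $z_1$ and $\Pi_Lz_2$ form a basis of $\mathrm{Rg}\,\Pi_L$. By \eqref{eq:z}, $\Pi_Lz_3=Nz_2^++o(1)$, which equals $(-N/a+o(1))\Pi_Lz_2$ modulo $z_1$. Apply $\Pi_L$ to the last display. It shows that $A_L$ is triangular in this basis, with diagonal entries $0$ and \eqref{eq:lam}.

The map $\bF=(uf,vg)$ is smooth on $\mathcal X$, and the translates of $\Phi_L$ form a smooth curve of equilibria in the moving frame. If $\lambda_L<0$, then $0$ is a simple eigenvalue and the rest of the spectrum is strictly stable. Exponential convergence with asymptotic phase follows from \cite[Section~5.1]{He}. Since $\Phi_L$ decays strictly faster than the weights grow, its cut-offs converge to it in $\mathcal X$. If $\lambda_L>0$, the unstable manifold contains non-stationary solutions that tend to $\Phi_L$ as $t\to-\infty$ \cite[Chapters~5 and~6]{He}. This gives orbital instability. \qed

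\section{Following compactly supported data: Proof of Theorem~\ref{thm:jump}}\label{sec:jump}
We use the explicit formulas in the Appendix, where $W=U_p(1-U_p)=-U_p'$. Constants may now depend on the data and on $J$, but not on $\eps$, $\mu$ or $t$. The symbol $o(1)$ refers to the joint limit $\eps\to0$, $t\to\infty$, uniformly in $\mu$. The bounds $0\le u\le1$ and $0\le v\le2$ hold for all time.

Let $E=e^{-3\xi/4}$ and $\|h\|=\sup|h|/E$. In this norm the essential spectra of $\cL_u$ and $\cL_v$ lie in $\{\mathrm{Re}\,\lambda\le-5/48\}$, and $0$ is a simple principal eigenvalue of each. Fix $\kappa\in(0,1/10)$ such that both semigroups are $O(e^{-2\kappa t})$ on the spectral complements of their kernels.

\subsection{Positioning the leading front}
\begin{lemma}\label{lem:u} There is $T$ such that, for small $\eps$, there is a $C^1$ function $X(t)$, $t\ge T$, with the following properties. In the frame $\xi=x-X(t)$, put $q=u-U_p$, $\varsigma=\dot X-s^*$ and $H=\sup_{x\ge0}|q|$. Then $\ip{\psi_u}{q}=0$, $H+\|q\|+|\varsigma|=o(1)$, and
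\begin{equation}\label{eq:qest}
\|q(t)\|+|\varsigma(t)|\le Ce^{-\kappa t}+C\eps\sup_{T\le t'\le t}e^{-\kappa(t-t')}\|v(t')\|.
\end{equation}
\end{lemma}
\begin{proof}
For $\eps=0$, $u$ solves a scalar monostable equation with a pushed front. It is classical that then $\sup_{x\ge0}|u(t,x)-U_p(x-s^*t-x_0)|\to0$ for some $x_0$; see \cite{Ro} and also \cite{ST}. In this frame $Ce^{-9\xi/10}$ is a supersolution where $u\le1/50$, so the convergence also holds in $\|\cdot\|$. On bounded time intervals, $u$ differs from the solution with $\eps=0$ by $O(\eps)$ in both norms. The implicit function theorem defines $X$ by $\ip{\psi_u}{q}=0$ as long as $\|q\|$ is small. Thus $H(T)+\|q(T)\|$ is as small as we wish if $T$ is large and then $\eps$ is small.

We have
\begin{equation}\label{eq:mod}
q_t=\cL_uq+\varsigma(U_p'+q_\xi)+\cN,\qquad \varsigma\,(1-\ip{\psi_u'}{q})=-\ip{\psi_u}{\cN},
\end{equation}
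where $\cN=F(u,0)-F(U_p,0)-F_u(U_p,0)q-\eps u(1-u)v$. Treating $x\ge0$ and $x\le0$ separately gives
\[ \|\cN\|\le CH\|q\|+Ce^{-3X/4}+C\eps\min\{1,\|v\|\}. \]
While $H+\|q\|$ stays below a fixed small constant, $\varsigma$ is small and $\dot X\ge1$. Apply Duhamel's formula, handling $\varsigma q_\xi$ with the smoothing bound $C(1+t^{-1/2})e^{-2\kappa t}$. Absorbing the small terms gives, with $C$ independent of $T$,
\begin{equation}\label{eq:duh}
\|q(t)\|+|\varsigma(t)|\le Ce^{-\kappa(t-T)}\bigl(\|q(T)\|+e^{-3X(T)/4}\bigr)+C\eps\sup_{T\le t'\le t}e^{-\kappa(t-t')}\min\{1,\|v(t')\|\}.
\end{equation}

It remains to control $H$. Since $F\ge u(1-u)/6$, comparison with the KPP equation gives $1-u(t,0)=o(1)$ \cite{AW}. Also, $u$ is a supersolution of the heat equation. The minimum principle on $0\le x\le X(t)-R$ yields
\[ H(t)\le H(T)+2(1-U_p(-R))+e^{3R/4}\sup_{[T,t]}\|q\|+\sup_{t'\ge T}(1-u(t',0)). \]
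Choose $R$ large, then $T$ large, then $\eps$ small. This estimate and \eqref{eq:duh} keep $H+\|q\|+|\varsigma|$ below any prescribed bound for all $t\ge T$. Fixing one such $T$ gives \eqref{eq:qest}.
\end{proof}
The estimate \eqref{eq:qest} remains valid, with a new $C$, if $T$ is increased.

\subsection{Controlling the second component}
From now on $\rho(t)=\ip{\psi_v}{v(t)}$, computed in the frame of Lemma~\ref{lem:u}.

\begin{lemma}\label{lem:v} We have $\|v\|=o(1)$. After increasing $T$, for small $\eps$ and $T\le t'\le t$,
\begin{equation}\label{eq:vest}
e^{-\kappa t/4}\le C\rho(t),\qquad \|v(t')\|\le Ce^{\kappa(t-t')/4}\rho(t).
\end{equation}
\end{lemma}
\begin{proof}
We have $v_t=\cM v-v^3$, with $\cM=\sigma\partial_\xi^2+\dot X\partial_\xi+g_0(u)$. On $x\ge0$, the coefficients of $\cM-\cL_v$ are $o(1)$. Since $\cL_vE=(4W-\frac{11}{48})E$, we have $\cL_vE\le E$ everywhere. We fix $R$ so that $\cL_vE\le-\frac{10}{48}E$ for $|\xi|\ge R$. Also $\phi\le E$ and $|\phi'|+|\phi''|\le CE$. So for $0<\ell\le1$,
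\[ \cM(\phi\pm\ell E)=\pm\ell\cL_vE+o(1)E\qquad\text{on }x\ge0. \]

\emph{Upper bound.} Given $A_*>0$, choose $\ell$ with $2\ell E\le A_*^2\phi^3$ on $[-R,R]$. Let $A\ge A_*$ and $\bar v=A(\phi+\ell E)$. For $t\ge T'$, with $T'$ large and $\eps$ small,
\[ \cM\bar v-\bar v^3\le-A\ell E/6\le-\ell\bar v/12\quad(x\ge0),\qquad \bar v\ge2\quad(x=0). \]
Hence $\bar v$ with $A(t)=A_*+\ell^{-1}\|v(T')\|e^{-\ell(t-T')/12}$ is a supersolution on $x\ge0$ that dominates $v$. The norm $\|v(T')\|$ is bounded uniformly in $\eps$ and $\mu$, and the region $x\le0$ contributes at most $2e^{-3X/4}$ to $\|v\|$. As $A_*$ is arbitrary, $\|v\|=o(1)$.

\emph{Lower bound.} Now choose $\ell$ so that $\underline\phi=\phi-\ell E$ satisfies $\frac\kappa8\underline\phi\ge2\ell E$ on $[-R,R]$. The ratio $\phi/E$ is log-concave and vanishes at $\pm\infty$, so $I=\{\underline\phi>0\}$ is a bounded interval. For $t\ge T$, with $T$ large and $\eps$ small, we have $\cM\underline\phi+\frac\kappa8\underline\phi\ge0$ and $v^2\le\kappa/8$ on $I$. So positive multiples of $e^{-\kappa t/4}\underline\phi$ are subsolutions on $I$ of the linear equation with operator $\cM-v^2$.

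Let $\nu(t)=\max_{|\xi|\le R}v$. Harnack's inequality gives $\nu(t')\le C\inf_Iv(t'+1)$. Comparison then gives
\begin{equation}\label{eq:nu}
\nu(t')\le Ce^{\kappa(t-t')/4}\rho(t),\qquad T\le t'\le t-1.
\end{equation}
Since $g\ge-4$, comparison with the heat equation bounds $\nu(T)$ below uniformly in $\eps$ and $\mu$. This proves the first inequality in \eqref{eq:vest} for $t\ge T+1$.

\emph{Tails.} The function $e^{-\kappa t}E$ is a supersolution on $\xi\ge R$ and on $-X(t)\le\xi\le-R$, and $e^{-3X/4}\le Ce^{-\kappa t}$. Therefore
\[ \|v(t')\|\le C\sup_{T\le t''\le t'}e^{-\kappa(t'-t'')}\nu(t'')+Ce^{-\kappa t'}. \]
With \eqref{eq:nu} and the first inequality, this gives the second one for $t'\le t-1$. For $t-1\le t'\le t$, use $\|v(t')\|\le C\|v(t-1)\|$. Finally, replace $T$ by $T+1$.
\end{proof}

\subsection{The reduced equation}
\begin{lemma}\label{lem:red} Let $t_\eps=(2/\kappa)\log(1/\eps)$. As $\eps\to0$, uniformly for $t\ge t_\eps$ and $\mu\in J$, we have $v/\rho\to\phi$ locally uniformly and
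\begin{equation}\label{eq:red}
\varsigma=-\eps\rho\,(S+o(1)),\qquad \dot\rho/\rho=N\eps^2\mu+K\eps\rho-M\rho^2+o(\eps^2+\rho^2).
\end{equation}
\end{lemma}
\begin{proof}
For $t\ge t_\eps$, \eqref{eq:vest} gives $e^{-\kappa t}\le C\eps^{3/2}\rho(t)$. So by \eqref{eq:qest} and \eqref{eq:vest},
\[ \|q(t')\|+|\varsigma(t')|\le C\eps\rho(t)e^{\kappa(t-t')},\qquad T\le t'\le t. \]
Take any sequences $\eps_n\to0$, $t_n\ge t_{\eps_n}$ and $\mu_n\in J$. For $T-t_n\le\tau\le0$, set
\[ \hat v_n(\tau)=\frac{v(t_n+\tau)}{\rho(t_n)},\qquad \hat q_n(\tau)=\frac{q(t_n+\tau)}{\eps_n\rho(t_n)}. \]
Both are bounded by $Ce^{\kappa|\tau|}E$. By parabolic regularity, a subsequence converges locally uniformly on $(-\infty,0]\times\R$ to limits $\hat v$ and $\hat q$.

Since $\|v\|=o(1)$, the limit $\hat v$ solves $\hat v_\tau=\cL_v\hat v$. It grows backward in time at rate at most $\kappa$, while the semigroup decays at rate $2\kappa$ on the complement of $\phi$. So $\hat v$ is a constant multiple of $\phi$. Dominated convergence gives $\ip{\psi_v}{\hat v(0)}=1$, hence $\hat v=\phi$.

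Next, $|\cN|\le C|q|+\eps v$, and $\cN/(\eps_n\rho(t_n))\to-W\phi=U_p'\phi$ pointwise. By \eqref{eq:mod} and dominated convergence, $\varsigma/(\eps_n\rho(t_n))\to-\ip{\psi_u}{U_p'\phi}=-S$ for each $\tau$. Thus
\[ \hat q_\tau=\cL_u\hat q+(\phi-S)U_p',\qquad \ip{\psi_u}{\hat q}=0. \]
The same growth argument shows that $\hat q$ is stationary. So $\hat q=U_p'(Z+\mathrm{const})$, with $Z$ as in \eqref{eq:Z}.

Finally,
\[ \dot\rho=\eps^2\mu\ip{\psi_v''}{v}-\varsigma\ip{\psi_v'}{v}+\ip{\psi_v}{(g_0(u)-g_0(U_p))v}-\ip{\psi_v}{v^3}. \]
We have $|\psi_v'|+|\psi_v''|\le C\psi_v$, and $\psi_vE^j$ is integrable for $j=1,2,3$. So dominated convergence applies to each term. By \eqref{eq:N}, \eqref{eq:SK} and \eqref{eq:proj}, the four terms are
\[ \eps^2\mu\rho(N+o(1)),\qquad \eps\rho^2(2S+o(1)),\qquad \eps\rho^2(K-2S+o(1)),\qquad -\rho^3(M+o(1)). \]
As the sequences were arbitrary, the lemma follows.
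\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Put $r=\rho/\eps$. By \eqref{eq:vest}, $r(t_\eps)\ge\eps^{-1/2}/C$. By \eqref{eq:red}, for $t\ge t_\eps$,
\[ \eps^{-2}\,\dot r/r=P(r)+o(1)(1+r^2),\qquad P(r)=N(\mu-\mu_f)-M(r-r_f)^2. \]
Fix a small $\eta'>0$ and then take $\eps$ small. On $r\ge r_++\eta'$, the ratio $P/(1+r^2)$ is negative and bounded away from zero. So $r$ starts above $r_++\eta'$ and eventually stays below it. There are two cases.

If $r_+-r_f\ge\eta'$, then $P(r_+-\eta')\ge M\eta'^2$. So $r$ never falls below $r_+-\eta'$.

If $r_+-r_f<\eta'$, then $P\le-3M\eta'^2$ on $[0,r_f-2\eta']$. Either $r$ stays above $r_f-2\eta'$ forever, or $r\to0$. The latter must occur if $\mu\le\mu_f-\eta$, since $P/(1+r^2)$ is then negative and bounded away from zero for all $r$.

Thus either $r\to0$ and $\mu\le\mu_f+\eta$, or else $|r-r_+|\le3\eta'$ for large $t$ and $\mu\ge\mu_f-\eta$. Lemma~\ref{lem:u} gives $|x_u-X|\le1$. In the first case, \eqref{eq:vest} and \eqref{eq:red} give $\|v\|\to0$ and $\dot X\to s^*$, which is escape. In the second case, Lemma~\ref{lem:red} gives locking, provided $\eta'$ is small enough.

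The two alternatives occur at the two ends of $J$, and their speeds differ by at least $(Sr_f-\eta)\eps^2$. Since $J$ is connected, some $\mu$ lies in the closures of both sets. At that point both $\underline s$ and $\overline s$ are discontinuous.
\end{proof}

\appendix
\section{Computations for the example: Proof of Proposition~\ref{prop:ex}}
Direct substitution verifies (A1)--(A3) with $s^*=4/3$, $\sigma^*=1/3$, $\p_1=(1,0)$, $\p_2=(1,\sqrt{7/12})$ and
\[ U_p=\frac1{1+e^\xi},\qquad \phi=\frac{e^{-\xi/2}}{(1+e^\xi)^3},\qquad \tilde\phi=W^{3/2},\qquad W=U_p(1-U_p). \]
Here $\alpha_v=2$ and $(a,b,c,d)=(\frac12,\frac72,\frac73,1)$. The decay rates at $\p_0$ are $\frac13$ and $1$ for $u$, and $\frac12$ and $\frac72$ for $v$. So (H4) of \cite{FH} holds.

Take $\bar U\equiv1$, and let $\bar V$ be the monotone KPP front solving $\frac13V''+\frac43V'+V(\frac7{12}-V^2)=0$. Its speed exceeds the minimal one, so it decays like $e^{-y/2}$. Since $F_v(1,v)=0$, the linearization at $\bar\Phi$ is triangular, with diagonal blocks
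\[ \partial_y^2+\tfrac43\partial_y-(\tfrac73-\eps\bar V),\qquad \tfrac13\partial_y^2+\tfrac43\partial_y+\tfrac7{12}-3\bar V^2. \]
By the maximum principle, the first block has no bounded eigenfunction with $\mathrm{Re}\,\lambda\ge0$. For the second, the solutions at $\lambda=0$ that are bounded at $-\infty$ are multiples of $\bar V'$. This proves (A4).

In the space of (A5), the essential spectrum has negative real part. An eigenfunction with $\mathrm{Re}\,\lambda\ge0$ has $w_1=0$, and $w_2$ decays at the strong rate. Then $e^{2y}w_2$ is an $L^2$ eigenfunction of the negative operator $\frac13\partial_y^2-\frac34-3\bar V^2$, which is impossible. This proves (A5).

The substitution $\md U_p=-W\md\xi$ gives $\int W^3=1/30$ and $\int W^4=1/140$, so $\psi_v\phi=30W^3$. We also have $(\tilde\phi')^2=\frac94(1-4W)W^3$. Therefore
\[ N=4-\tfrac94\bigl(1-\tfrac67\bigr)=\tfrac{103}{28},\qquad \ip{\psi_v}{\phi^3}=30\int_0^1U^9(1-U)\,\md U=\tfrac3{11}=M. \]
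Define
\begin{equation}\label{eq:SK}
S=\ip{\psi_u}{U_p'\phi},\qquad K=2S-30\int_\R W^4Z'\,\md\xi,
\end{equation}
where
\begin{equation}\label{eq:Z}
Z(0)=0,\qquad Z'(\xi)=-\frac{e^{-s^*\xi}}{W(\xi)^2}\int_\xi^\infty e^{s^*\tau}W(\tau)^2\bigl(S-\phi(\tau)\bigr)\md\tau.
\end{equation}
The number $S>0$ is the mean of $\phi$ for the probability density proportional to $e^{s^*\xi}W^2$. Since $S-\phi$ is increasing and has mean zero, $Z'<0$. Hence $K>2S>0$.

Moreover $Z'=O(1+e^{-\xi/2})$ and $\cL_u(U_p'Z)=(S-\phi)U_p'$. As $F_v(U_p,0)=\eps U_p'$, we obtain $s_1=-\eps S$ and $q_1=\eps U_p'Z$. Since $g_0'(U_p)U_p'=4W'$,
\begin{equation}\label{eq:proj}
\ip{\psi_v}{g_0'(U_p)U_p'(Z+\mathrm{const})\phi}=30\int_\R(W^4)'(Z+\mathrm{const})\,\md\xi=K-2S.
\end{equation}
With $g_v(u,0)=0$, formula \eqref{eq:sig1} gives $N\sigma_1=-\eps K$.

Finally, the estimates in Sections~\ref{sec:glue} and~\ref{sec:stab} are uniform for $0\le\eps\le1/12$, and the curve is continuous in $\eps$. At $\eps=0$, uniqueness of the scalar pushed front gives $U=U_p$ and $s_L=s^*$. Then \eqref{eq:mel} reads
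\[ (\sigma_L-\sigma^*)\ip{\psi_v}{V''}=\ip{\psi_v}{V^3}>0, \]
and $\ip{\psi_v}{V''}>0$ for large $L$. Fix a large $L_1$. By continuity, $\sigma_{L_1}>\sigma^*$ for small $\eps>0$. For such $\eps$ we have $\sigma_1<0$, so $\sigma_L$ tends to $\sigma^*$ from below as $L\to\infty$.

Let $\sigma_f=\min_{L\ge L_1}\sigma_L<\sigma^*$. By Sard's theorem, almost every $\sigma\in(\sigma_f,\sigma^*)$ is a regular value of $L\mapsto\sigma_L$. Each such value is attained with a negative derivative and with a positive one. Theorem~\ref{thm:stab} completes the proof. \qed

\end{document}
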